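\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A sharp Nullstellensatz for minors of matrices of constant rank}
\author{Claude}
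\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $r\times r$ minors of a complex matrix of linear forms of constant rank $r$ span all forms of degree $r$, and we obtain the sharp bound for entries of any degree. This determines every Fitting ideal of a linearly presented $\m$-primary ideal.
\end{abstract}
\maketitle

\section{Introduction}
Let $S=\CC[z_0,\dots,z_n]$ with $n\ge1$, let $\m=(z_0,\dots,z_n)$, and let $\varphi$ be a $b\times a$ matrix of forms of degree $e\ge1$. Write $I_j(\varphi)$ for the ideal of its $j\times j$ minors. For an integer $r\ge1$, the following three conditions say the same thing:
\begin{enumerate}
\item The matrix $\varphi(p)$ has rank $r$ at every point $p\in\PP^n$.
\item The cokernel of $\varphi\colon\mc O_{\PP^n}(-e)^a\to\mc O_{\PP^n}^b$ is a vector bundle of rank $b-r$.
\item $I_{r+1}(\varphi)=0$, and
\begin{equation}\label{eq:null}
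\m^t\subseteq I_r(\varphi)\quad\text{for some }t.
\end{equation}
\end{enumerate}
In this case $\varphi$ has \textbf{constant rank $r$}. For $e=1$ these are the linear spaces of matrices of constant rank studied in \cite{Westwick,EH}.

For maximal minors, that is, for $r=\min(a,b)$, the Eagon--Northcott complex \cite{EN} shows that \eqref{eq:null} holds with
\begin{equation}\label{eq:bound}
t=re+n(e-1).
\end{equation}
When $r=1$ this is Macaulay's bound \cite{Macaulay}. When $e=1$ it says that $I_r(\varphi)=\m^r$. For smaller minors, knowing that $I_r(\varphi)$ is $\m$-primary is not enough to give \eqref{eq:bound}. Indeed, if $n+1=s^2$ and $\varphi$ is a general square matrix of linear forms of size $r+s-1$, then Lascoux's resolution \cite{Lascoux} shows that $S/I_r(\varphi)$ is Artinian with socle in degree $(r-1)s$. The matrices in this example have nonzero minors of size $r+1$ once $s\ge2$, which leaves the following problem.

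\begin{problem}\label{prob}
Does \eqref{eq:null} hold with the exponent \eqref{eq:bound} for every matrix of constant rank $r$? In particular, do the $r\times r$ minors of a linear matrix of constant rank $r$ generate $\m^r$?
\end{problem}

\noindent
We have not found Problem~\ref{prob} recorded as a conjecture, but several cases of it occur in the literature. For $e=1$ and $n\le2$, a positive answer can be read off from Lascoux's resolution, whose first three terms are linear. For the skew-symmetric presentation matrix of a linearly presented Gorenstein ideal $I$ of height three in three variables, generated in degree $d$, it is the equality $I^2=\m^{2d}$ of Eisenbud, Huneke, and Ulrich \cite[Corollary~7.7]{EHU}. For presentation matrices in general, the ideals of minors are Fitting ideals. Eisenbud, Ficarra, Herzog, and Moradi \cite{EFHM} compare the Fitting ideals of an ideal $I$ with its powers, compute them for complete intersections and for the maximal ideal, and ask when $\Fitt_j(I)=I$. To our knowledge, the Fitting ideals of linearly presented $\m$-primary ideals had not been determined. We solve Problem~\ref{prob} for all $n$, $e$, $r$, and all sizes of matrices.

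\begin{theorem}\label{thm:main}
If $\varphi$ is a matrix of forms of degree $e$ of constant rank $r$, then
\[\m^{\,re+n(e-1)}\subseteq I_r(\varphi).\]
The exponent is optimal for all $n$, $e$, and $r$. If $e=1$, then $I_j(\varphi)=\m^j$ for all $1\le j\le r$.
\end{theorem}

\begin{corollary}\label{cor:fitting}
Let $M$ be a linearly presented graded $S$-module with $b$ minimal generators, whose sheaf on $\PP^n$ is locally free of rank $\ell$. Then
\[\Fitt_j(M)=\m^{\,b-j}\quad\text{for all }\ell\le j\le b.\]
In particular, a linearly presented $\m$-primary ideal $I$ with $b$ minimal generators satisfies $\Fitt_j(I)=\m^{b-j}$ for $1\le j\le b$. For such $j$, one has $\Fitt_j(I)=I$ only when $I=\m^{b-j}$.
\end{corollary}

The proof uses a complex $\mc L_\bullet$ of Schur functors that maps onto $\mc O_{\PP^n}$ through the minors, and whose differentials are linear in $\varphi$. Yang \cite{Yang} deduced the Eisenbud--Huneke--Ulrich conjecture from the hypercohomology of linear complexes of this kind, which are not exact, by pushing the unwanted homology beyond the dimension of $\PP^n$. We use the same passage from hypercohomology to generation. Our complex has homology in low degrees, however, and we show instead that $\mc O_{\PP^n}$ is a direct summand of $\mc L_\bullet$ in the derived category. This splitting exists over any base (Theorem~\ref{thm:split}). It comes from a comparison of weights and cohomological degrees for the stabilizer of a matrix of rank $r$.

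\section{Preliminaries}
\subsection{Notation and conventions}
We work over $\CC$. Complexes are indexed homologically, and $\HH^0$ denotes hypercohomology. Representations of algebraic groups are rational, and are allowed to have infinite dimension.

\subsection{Hypercohomology}
The following standard fact plays the role of \cite[Lemma~2.1]{Yang}.

\begin{lemma}\label{lem:hyper}
Let $\mc C_\bullet$ be a bounded complex of sheaves on a scheme $X$, with $\mc C_i=0$ for $i<0$. If $H^i(X,\mc C_i)=0$ for all $i\ge1$, then $H^0(X,\mc C_0)\to\HH^0(X,\mc C_\bullet)$ is surjective.
\end{lemma}
\begin{proof}
The sheaf $\mc C_0$ is a subcomplex of $\mc C_\bullet$. The group $\HH^0(X,\mc C_\bullet/\mc C_0)$ has a finite filtration whose factors are subquotients of the groups $H^i(X,\mc C_i)$ with $i\ge1$, so it vanishes.
\end{proof}

\subsection{The stabilizer of a linear map}\label{sec:stab}
Fix vector spaces $A=E\oplus K$ and $B=E\oplus C$ of dimensions $a$ and $b$, with $\dim E=r$. Let $\varphi_0\colon A\to B$ be the identity on $E$ and zero on $K$. Its stabilizer in $\GL(A)\times\GL(B)$ is
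\[P=R\ltimes U,\qquad R=\GL(K)\times\GL(E)\times\GL(C),\qquad U=\Hom(E,K)\times\Hom(C,E).\]
Let $\lambda\colon\CC^*\to R$ be the one-parameter subgroup such that $\lambda(t)$ acts by $t$ on $K$, by $1$ on $E$, and by $t^{-1}$ on $C$. A representation of $P$ is \textbf{pure of weight $w$} if $\lambda(t)$ acts on it by $t^w$. The Lie algebra $\mathfrak u$ of $U$ is pure of weight $1$. The next lemma is an elementary instance of the link between weight and degree in Kostant's theorem \cite{Kostant}.

\begin{lemma}\label{lem:weight}
If $M$ is pure of weight $w$, then $\Ext^q_P(\CC,M)=0$ for all $q\ne w$.
\end{lemma}
\begin{proof}
Since $R$ is reductive and $U$ is unipotent, $\Ext^q_P(\CC,M)=H^q(\mathfrak u,M)^R$ in characteristic zero \cite{Hochschild}. The Lie algebra cohomology $H^q(\mathfrak u,M)$ is a subquotient of $\bigwedge^q\mathfrak u^*\otimes M$, on which $\lambda(t)$ acts by $t^{w-q}$. It has no invariants unless $q=w$.
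\end{proof}

Let $X$ be a scheme over $\CC$, and let $\varphi\colon\mc A\to\mc B$ be a map of vector bundles of ranks $a$ and $b$ whose cokernel is locally free of rank $b-r$. Then $\varphi$ is Zariski locally isomorphic to $\varphi_0$, and these local isomorphisms form a principal $P$-bundle. Taking associated sheaves gives an exact functor
\begin{equation}\label{eq:functor}
\{\text{representations of }P\}\lra\{\text{quasi-coherent sheaves on }X\}.
\end{equation}
It respects tensor operations and sends $\varphi_0$ to $\varphi$. Being exact, it extends to derived categories.

\subsection{Koszul complexes}\label{sec:koszul}
Choose bases $x_1,\dots,x_a$ of $A$ and $y_1,\dots,y_b$ of $B^*$ such that $x_1,\dots,x_r$ and $y_1,\dots,y_r$ are dual bases of $E$ and $E^*$, while the remaining vectors span $K$ and $C^*$. Consider the algebra
\[T=\Sym(A\oplus B^*)\otimes\bigwedge(A\oplus B^*).\]
We write $x_i,y_j$ for its commuting generators and $\xi_i,\eta_j$ for the corresponding anticommuting generators. The \textbf{bidegree} of a monomial is the pair formed by its degree in $x,\xi$ and its degree in $y,\eta$. Using left derivatives, define
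\begin{align*}
\delta&=\sum_{i=1}^a x_i\partial_{\xi_i}+\sum_{j=1}^b y_j\partial_{\eta_j},&
\kappa&=\sum_{i=1}^a\xi_i\partial_{x_i}-\sum_{j=1}^b\eta_j\partial_{y_j},\\
\partial&=\sum_{j=1}^r\bigl(\partial_{x_j}\partial_{\eta_j}+\partial_{y_j}\partial_{\xi_j}\bigr),&
\iota&=\frac1{r!}\Bigl(\sum_{j=1}^r\partial_{\eta_j}\partial_{\xi_j}\Bigr)^r.
\end{align*}
The operators $\delta$ and $\kappa$ commute with $\GL(A)\times\GL(B)$. The two sums in $\partial$ and the sum in $\iota$ are contractions with $\varphi_0\in A^*\otimes B$, so $\partial$ and $\iota$ commute with $P$. Let $\overline T\subseteq T$ be the subalgebra generated by the variables of index greater than $r$, and put
\[\omega=\xi_1\eta_1\cdots\xi_r\eta_r.\]

\begin{lemma}\label{lem:relations}
The following statements hold.
\begin{enumerate}
\item $\partial^2=\delta^2=0$, $\partial\delta+\delta\partial=0$, and $\partial\kappa+\kappa\partial=0$.
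\item On elements of bidegree $(p,q)$, one has $\kappa\delta+\delta\kappa=p-q$.
\item $\iota\partial=0$, and $\iota(\omega u)=u$ for all $u\in\overline T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\partial$ is odd with constant coefficients, so $\partial^2=0$. The operator $\delta$ is the Koszul differential. Writing $\{\,,\}$ for the anticommutator, we have
\begin{align*}
\{\partial_{x_j}\partial_{\eta_j},\delta\}&=-\partial_{\xi_j}\partial_{\eta_j},&
\{\partial_{y_j}\partial_{\xi_j},\delta\}&=-\partial_{\eta_j}\partial_{\xi_j},\\
\{\partial_{x_j}\partial_{\eta_j},\kappa\}&=-\partial_{x_j}\partial_{y_j},&
\{\partial_{y_j}\partial_{\xi_j},\kappa\}&=\partial_{y_j}\partial_{x_j}.
\end{align*}
The two terms in each row cancel, which proves (1). The derivation $\{\kappa,\delta\}$ acts by $1$ on $x_i,\xi_i$ and by $-1$ on $y_j,\eta_j$, which proves (2). Finally, $\iota=\prod_{j\le r}\partial_{\eta_j}\partial_{\xi_j}$. This operator removes the factor $\omega$ from a monomial divisible by $\omega$, and kills all other monomials. No monomial occurring in the image of $\partial$ is divisible by $\omega$, so (3) follows.
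\end{proof}

For $s\ge0$, let $T_{i,s}$ be the span of the monomials of bidegree $(r+i,r+i)$ that have degree $i-s$ in the commuting variables. It is zero unless $s\le i$ and $2r+i+s\le a+b$. The operators above give maps
\[\partial\colon T_{i,s}\to T_{i-1,s},\qquad \delta\colon T_{i,s+1}\to T_{i,s},\qquad \kappa\colon T_{i,s}\to T_{i,s+1}.\]
We define a bounded complex $L_\bullet$ of representations of $P$, with differential $\partial$, by
\[L_i=T_{i,0}/\delta T_{i,1}.\]
The Koszul complex is exact in positive degrees, so we have a resolution
\begin{equation}\label{eq:resolution}
\cdots\overset{\delta}{\lra}T_{\bullet,2}\overset{\delta}{\lra}T_{\bullet,1}\overset{\delta}{\lra}T_{\bullet,0}\lra L_\bullet\lra0.
\end{equation}
Each $L_i$ is a representation of the full group $\GL(A)\times\GL(B)$, on which the scalars of $\GL(A)$ act with weight $r+i$. Moreover, $L_0=\bigwedge^rA\otimes\bigwedge^rB^*$, and the restriction of $\iota$ to $L_0$ is, up to sign, the pairing with $\bigwedge^r\varphi_0$. By Lemma~\ref{lem:relations}(3), it defines a map of complexes
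\[\mu\colon L_\bullet\lra\CC.\]

The complex $T_{\bullet,0}$ is a tensor product of two complexes of Eagon--Northcott type. The operators $\delta$ and $\kappa$ are of the kind used to construct the Gulliksen--Neg\aa rd complex \cite{GN} and the linear strand of Lascoux's resolution \cite{AW}. Taking homology at a matrix of rank $r$, as we do next, is an instance of the Duflo--Serganova construction \cite{DS}. We need no results from these three papers.

\section{Proof of the Nullstellensatz}
Let $\overline T_{i,s}\subseteq\overline T$ be the span of the monomials of bidegree $(i,i)$ that have degree $i-s$ in the commuting variables. Thus $\omega\overline T_{i,s}\subseteq T_{i,s}$.

\begin{lemma}\label{lem:homology}
Multiplication by $\omega$ induces isomorphisms
\[\overline T_{i,0}/\delta\overline T_{i,1}\cong H_i(L_\bullet).\]
In particular, $H_i(L_\bullet)$ is pure of weight $2i$, and $\mu$ is an isomorphism on $H_0$.
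\end{lemma}
\begin{proof}
Write $T=T'\otimes\overline T$, where $T'$ is generated by the variables of index at most $r$. The differential $\partial$ acts only on $T'$. The complex $(T',\partial)$ is a tensor product of $2r$ copies of
\[\bigl(\CC[x]\otimes\textstyle\bigwedge[\eta],\ \partial_x\partial_\eta\bigr),\]
whose homology is spanned by $\eta$. Hence the homology of $T'$ is spanned by $\omega$, and
\[H_i(T_{\bullet,s})=\omega\overline T_{i,s}.\]
The element $\delta\omega\in T'$ is a $\partial$-cycle of degree $2r-1$ in the anticommuting variables, so it is a boundary. Therefore the map induced by $\delta$ on $\partial$-homology is the Koszul differential of $\overline T$. For $s\ge1$, that differential is exact at $\overline T_{i,s}$, because this space is zero unless $i\ge s\ge1$.

It follows that the second page of the spectral sequence of \eqref{eq:resolution} is concentrated in $s=0$, where it equals $\overline T_{i,0}/\delta\overline T_{i,1}$. This gives the isomorphisms. The subgroup $\lambda$ fixes $\omega$ and acts with weight $1$ on each generator of $\overline T$, which gives the weights. Finally, $\mu(\omega)=1$.
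\end{proof}

The obstructions to splitting $\mu$ lie in the groups $\Ext^{i+1}_P(\CC,H_i(L_\bullet))$ with $i\ge1$. By Lemmas~\ref{lem:weight} and~\ref{lem:homology}, only $i=1$ can contribute. The operator $\kappa$ allows us to remove that term.

\begin{lemma}\label{lem:first}
There is a $P$-stable subcomplex $M_\bullet\subseteq L_\bullet$ such that $H_1(M_\bullet)=0$ and $H_i(M_\bullet)=H_i(L_\bullet)$ for all $i\ne1$.
\end{lemma}
\begin{proof}
The space $T_{1,1}=\bigwedge^{r+1}A\otimes\bigwedge^{r+1}B^*$ involves no commuting variables, and $\iota$ maps it onto $\overline T_{1,1}=K\otimes C^*$. Consider the $P$-equivariant map
\[\varepsilon=\iota\kappa\colon T_{1,0}\lra K\otimes C^*.\]
On $T_{1,1}$ we have $\kappa=0$, and so $\kappa\delta=-\delta\kappa=0$ by Lemma~\ref{lem:relations}(2). Thus $\varepsilon$ descends to $L_1$. By parts (1) and (3) of the same lemma,
\[\varepsilon\partial=-\iota\partial\kappa=0.\]
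Hence $\varepsilon$ is a map of complexes from $L_\bullet$ to $K\otimes C^*$ placed in degree $1$.

For $i,j>r$, the element $\omega x_i\eta_j$ is a cycle, and
\[\varepsilon(\omega x_i\eta_j)=\iota(\omega\xi_i\eta_j)=\xi_i\eta_j.\]
So $\varepsilon$ maps $H_1(L_\bullet)$ onto $K\otimes C^*$. The space $\overline T_{1,0}$ consists of two copies of $K\otimes C^*$, and $\delta$ is injective on $\overline T_{1,1}$. Lemma~\ref{lem:homology} therefore gives $\dim H_1(L_\bullet)=\dim(K\otimes C^*)$, so $\varepsilon$ is an isomorphism on $H_1$. By the long exact sequence in homology, the kernel $M_\bullet$ of $\varepsilon$ has the required properties.
\end{proof}

Let $\varphi\colon\mc A\to\mc B$ be a map of vector bundles on a scheme $X$, as in Section~\ref{sec:stab}. Applying \eqref{eq:functor} to $\mu$, we obtain a complex of vector bundles with an augmentation
\[\mu_\varphi\colon\mc L_\bullet\lra\mc O_X.\]
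On $\mc L_0=\bigwedge^r\mc A\otimes\bigwedge^r\mc B^*$, the map $\mu_\varphi$ is given, up to sign, by the $r\times r$ minors of $\varphi$.

\begin{theorem}\label{thm:split}
The map $\mu_\varphi$ has a section in the derived category of $X$. Consequently, if $\mc N$ is a quasi-coherent sheaf with $H^i(X,\mc L_i\otimes\mc N)=0$ for all $i\ge1$, then the minors of $\varphi$ define a surjection
\[H^0\Bigl(X,\textstyle\bigwedge^r\mc A\otimes\bigwedge^r\mc B^*\otimes\mc N\Bigr)\lra H^0(X,\mc N).\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:homology} and~\ref{lem:first}, the restriction of $\mu$ to $M_\bullet$ fits into a distinguished triangle
\[N_\bullet\lra M_\bullet\overset{\mu}{\lra}\CC\lra N_\bullet[1]\]
in the derived category of representations of $P$. Here $N_\bullet$ is bounded, $H_i(N_\bullet)=0$ for $i\le1$, and $H_i(N_\bullet)$ is pure of weight $2i$ for $i\ge2$. The group $\Hom(\CC,N_\bullet[1])$ has a finite filtration whose factors are subquotients of
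\[\Ext^{i+1}_P\bigl(\CC,H_i(N_\bullet)\bigr),\qquad i\ge2.\]
Since $i+1\ne2i$ for $i\ge2$, all these groups vanish by Lemma~\ref{lem:weight}. So the last map of the triangle is zero, and there is a morphism $\CC\to M_\bullet\subseteq L_\bullet$ whose composition with $\mu$ is the identity. Its image under \eqref{eq:functor} is a section of $\mu_\varphi$.

The terms of $\mc L_\bullet$ are locally free, so tensoring with $\mc N$ gives a section of $\mc L_\bullet\otimes\mc N\to\mc N$. Hence $\HH^0(X,\mc L_\bullet\otimes\mc N)\to H^0(X,\mc N)$ is surjective. Lemma~\ref{lem:hyper} now gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X=\PP^n$, $\mc A=A\otimes\mc O_{\PP^n}(-e)$, $\mc B=B\otimes\mc O_{\PP^n}$, and $\mc N=\mc O_{\PP^n}(t)$ with $t=re+n(e-1)$. The scalars of $\GL(A)$ act on $L_i$ with weight $r+i$, so
\[\mc L_i\otimes\mc N=L_i\otimes\mc O_{\PP^n}\bigl(t-(r+i)e\bigr).\]
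The group $H^i(\PP^n,\mc L_i\otimes\mc N)$ vanishes for every $i\ge1$ other than $n$. It also vanishes for $i=n$, since $t-(r+n)e=-n$. By Theorem~\ref{thm:split}, the map
\[\textstyle\bigwedge^rA\otimes\bigwedge^rB^*\otimes S_{t-re}\lra S_t\]
given by the minors is surjective. This says that $\m^t\subseteq I_r(\varphi)$.

To see that the exponent is optimal, consider the $r\times(r+n)$ matrix whose $(i,j)$ entry is $z_{j-i}^e$ when $0\le j-i\le n$, and zero otherwise. It has constant rank $r$: at a point whose first nonzero coordinate is $z_k$, the columns $k+1,\dots,k+r$ form an invertible triangular matrix. Its maximal minors lie in $(z_0^e,\dots,z_n^e)^r$. That ideal does not contain the monomial
\[z_0^{re-1}z_1^{e-1}\cdots z_n^{e-1},\]
which has degree $t-1$.

Finally, let $e=1$. Then $t=r$, so the $r\times r$ minors span $S_r$. A partial derivative of a $j\times j$ minor of a linear matrix is a linear combination, with constant coefficients, of its minors of size $j-1$. Hence, if the minors of size $j$ span $S_j$, those of size $j-1$ span $S_{j-1}$. Descending induction on $j$ completes the proof.
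\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fitting}]
A minimal presentation matrix $\varphi$ of $M$ is linear of constant rank $b-\ell$, and $\Fitt_j(M)=I_{b-j}(\varphi)$. The case $j=b$ is trivial, and Theorem~\ref{thm:main} gives the cases $\ell\le j<b$. The sheaf of an $\m$-primary ideal is $\mc O_{\PP^n}$, so $\ell=1$ for such an ideal.
\end{proof}

\begin{remark}
Theorem~\ref{thm:split} also applies to other varieties. Let $X$ be smooth and projective of dimension $n$, let $D$ be an ample divisor, and let $\varphi$ be a matrix of sections of $\mc O_X(D)$ of constant rank $r$. For $t\ge r+n+1$, Kodaira vanishing gives the hypothesis of the theorem with $\mc N=\omega_X(tD)$. Every section of $\omega_X(tD)$ is therefore a combination of the $r\times r$ minors of $\varphi$ with coefficients in $H^0(X,\omega_X((t-r)D))$.
\end{remark}

\begin{remark}
Characteristic zero is used in Lemmas~\ref{lem:weight} and~\ref{lem:homology}, and in the passage to smaller minors. We do not know whether Theorem~\ref{thm:main} holds in positive characteristic.
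\end{remark}

\end{document}
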